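\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Bounds for integer points on hyperplanes that avoid a smaller cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a hyperplane through the origin contains no nonzero point of $\{-k,\dots,k\}^n$. Ahlswede, Aydinian and
Khachatrian, extending a problem of Bohman, asked how many points of $\{-m,\dots,m\}^n$ it can contain. The maximum
grows like $\beta^n$, where $\beta$ lies between $(2m+1)/(k+1)$ and its ceiling. We answer the question asymptotically
for fixed $k$ and large $m$. If $k+1$ does not divide $2m+1$, then $\beta$ exceeds $(2m+1)/(k+1)$ by
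$\exp(-\Theta(\log^2m))$, and we determine this excess up to a factor polynomial in $m$. For $k=1$ and every $m\ge2$
we also prove $\beta\le\sqrt{m^2+m+1}$. In Bohman's case $m=2$ this lowers the known upper bound from $2.723$ to
$\sqrt7<2.646$; the exact constant in that case remains open.

In probabilistic terms, these are Littlewood--Offord inequalities for sets with distinct subset sums and random
coefficients that are uniform on an interval.
\end{abstract}

\maketitle

\section{Introduction}

Let $m>k\ge1$ be integers and write $I_m=\{-m,\dots,m\}$. Call $a\in\R^n$ \emph{$k$-dissociated} if
$\langle a,z\rangle\ne0$ for every nonzero $z\in I_k^n$. Put
$$F_{k,m}(n)=\max_a\,|\{z\in I_m^n:\langle a,z\rangle=0\}|\,,$$
where the maximum is over $k$-dissociated vectors. We want to estimate
$$\beta(k,m)=\limsup_{n\to\infty}F_{k,m}(n)^{1/n}\,.$$
Throughout, $q=k+1$ and $M=2m+1$.

The general question was raised by Ahlswede, Aydinian and Khachatrian~\cite{AAK}. It is connected with two older
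problems.
\begin{enumerate}
\item A vector is $1$-dissociated exactly when its entries have distinct subset sums. While studying Erd\H os'
problem on such sets, Bohman~\cite{Bohman} conjectured a formula for $F_{1,2}(n)$ with growth rate $1+\sqrt2$. This was
disproved in~\cite{AAK}, where it is shown that
\begin{equation}\label{eq:aak}
2.538\le\beta(1,2)\le2.723\,.
\end{equation}
\item The vector $(1,q,\dots,q^{n-1})$ is $k$-dissociated. Counting the solutions of $\langle a,z\rangle=w$ for this
vector means counting expansions of $w$ in base $q$ with a redundant set of digits, as in the work of
Reznick~\cite{Reznick} and Protasov~\cite{Protasov}. This example and the pigeonhole principle give the elementary
bounds
\begin{equation}\label{eq:elem}
M/q\le\beta(k,m)\le\lceil M/q\rceil\,.
\end{equation}
\end{enumerate}
To our knowledge, \eqref{eq:aak} has not been improved, and it was not known where in the interval~\eqref{eq:elem}
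the answer lies when $m$ is large.

Our main result locates it. For a positive integer $N$ let
$$\varphi_N(\theta)=\left|\frac{\sin\pi N\theta}{N\sin\pi\theta}\right|\,,$$
with the value $1$ at integers, and define
$$P=P(q,M)=\prod_{j\ge1}\varphi_M(q^{-j})\,.$$
For $M\ge q^{120}$ we prove
\begin{equation}\label{eq:main}
\frac Mq\left(1+\frac{P}{5\lceil\log_q6M\rceil}\right)\le\beta(k,m)\le\frac Mq\left(1+M^{27}P\right)\,.
\end{equation}
The product $P$ vanishes if $q\mid M$, and otherwise it equals $\exp(-\Theta(\log^2M/\log q))$. The polynomial factors
in~\eqref{eq:main} are therefore of lower order, and we obtain an asymptotic formula for $\log(\beta-M/q)$
(Corollary~\ref{cor:asym}). The formula depends on the base $q$ digits of $M$.

Both of our upper bounds use the fact that a hyperplane which avoids the nonzero points of $I_k^n$ also avoids their
multiples. For~\eqref{eq:main} we attach a Riesz product to each of about $\log_qM$ dilations and combine these
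products by H\"older's inequality.

Two dilations already give a bound that is useful for small $m$:
\begin{equation}\label{eq:small}
\beta(1,m)\le\sqrt{m^2+m+1}\,,\qquad\text{in particular}\quad\beta(1,2)\le\sqrt7<2.646\,.
\end{equation}

\section{Counting Solutions of a Linear Equation}

It is convenient to allow an arbitrary right-hand side. Set
$$\cS(a,w)=\{z\in I_m^n:\langle a,z\rangle=w\}\,,$$
and let $G(n)$ be the maximum of $|\cS(a,w)|$ over $k$-dissociated $a\in\R^n$ and $w\in\R$. Then
\begin{equation}\label{eq:affine}
F_{k,m}(n)\le G(n)\le F_{k,m}(n+2)\,.
\end{equation}
For the second inequality, take $v$ outside the rational span of $a_1,\dots,a_n,w$ and consider
$a'=(a,v,-w-qv)$. An integer vector $z$ orthogonal to $a'$ has $z_{n+1}=qz_{n+2}$. If $z\in I_k^{n+2}$, this forces
$z_{n+1}=z_{n+2}=0$ and then $z=0$. So $a'$ is $k$-dissociated. It is orthogonal to $(z,q,1)\in I_m^{n+2}$ for every
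$z\in\cS(a,w)$, which proves~\eqref{eq:affine}. Hence $\beta(k,m)=\limsup G(n)^{1/n}$.

In the definition of $G(n)$ we may take $a$ and $w$ integral. Indeed, if $\cS(a,w)$ is nonempty, then $w$ lies in the
rational span of the $a_i$. Choose a $\mathbb Q$-linear map from this span to $\mathbb Q$ that vanishes on none of the
finitely many nonzero numbers $\langle a,z\rangle$, $z\in I_k^n$. Apply it to $a$ and $w$ and clear denominators. The
new vector is $k$-dissociated, and no solution is lost.

\subsection{The divisible case}
When $q$ divides $M$, elementary arguments determine $\beta$. We include them for completeness.

\begin{proposition}\label{prop:elem}
The bounds~\eqref{eq:elem} hold for all $m>k\ge1$. In particular, $\beta(k,m)=M/q$ if $q\mid M$.
\end{proposition}
\begin{proof}
Split $I_m$ into $\lceil M/q\rceil$ intervals of at most $q$ integers. Two solutions in the same product of such
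intervals differ by an element of $I_k^n$, so they coincide. Thus $G(n)\le\lceil M/q\rceil^n$.

The vector $a=(1,q,\dots,q^{n-1})$ is $k$-dissociated, because the first nonzero entry of an integer vector orthogonal
to it is divisible by $q$. On $I_m^n$ the form $\langle a,z\rangle$ takes integer values of modulus at most $mq^n$.
There are at most $Mq^n$ such values, so $G(n)\ge M^{n-1}q^{-n}$.
\end{proof}

\subsection{The non-divisible case}
The upper bound in Proposition~\ref{prop:elem} has a weighted form for every dilation. Let $d$ be a positive integer,
let $B$ be a random arithmetic progression of integers with $q$ terms and difference $d$, and put
$g(x)=\Pr(x\in B)$. If $a$ is $k$-dissociated, then
\begin{equation}\label{eq:kraft}
\sum_{z\in\cS(a,w)}\ \prod_{i=1}^ng(z_i)\le1\,.
\end{equation}
Indeed, the left side is the expected number of solutions in a product of $n$ independent copies of $B$. If $z,z'$ are
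two solutions in that product, then $(z-z')/d$ belongs to $I_k^n$ and is orthogonal to $a$, so $z=z'$. This is the
usual argument with disjoint events, as in Tuza's inequality for set pairs~\cite{Tuza}.

Using~\eqref{eq:kraft} with $d=1$ and $d=2$ together gives~\eqref{eq:small}, without any Fourier analysis.

\begin{proposition}\label{prop:sqrt}
For $k=1$ and $m\ge2$ we have $G(n)\le(m^2+m+1)^{n/2}$.
\end{proposition}
\begin{proof}
Identify $I_m$ with $\{0,\dots,M-1\}$ by translation. Let $n_x$ be the number of its elements congruent to $x$ modulo
$4$, and put $N_0=n_0^2+n_2^2$ and $N_1=n_1^2+n_3^2$. We have
$$(n_0,n_1,n_2,n_3)=\begin{cases}(u+1,u,u,u),&M=4u+1,\\(u+1,u+1,u+1,u),&M=4u+3,\end{cases}$$
where $u\ge1$. In both cases $N_0+N_1=m^2+m+1$. We show that
$$g(x)=\frac{n_x}{N_{x\bmod2}}\qquad\text{and}\qquad h(x)=\frac{N_{x\bmod2}}{(N_0+N_1)\,n_x}$$
are the inclusion probabilities of random pairs with differences $1$ and $2$, respectively. Since
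$gh=1/(N_0+N_1)$, the Cauchy--Schwarz inequality and~\eqref{eq:kraft} then give
$$\frac{|\cS(a,w)|}{(N_0+N_1)^{n/2}}=\sum_{z\in\cS(a,w)}\prod_{i=1}^n\sqrt{g(z_i)h(z_i)}\le1\,.$$

For $g$, choose the pair $\{x,x+1\}$ with probability $t_x$, $0\le x\le M-2$, defined as follows. Let
$N=u^2+(u+1)^2$. If $M=4u+1$, put $c=\frac1{2uN}$, $b=\frac{u+1}{uN}$ and
$$(t_{4j},t_{4j+1},t_{4j+2},t_{4j+3})=\bigl((u-j)b,\ c+jb,\ c+(u-1-j)b,\ (j+1)b\bigr)\,.$$
If $M=4u+3$, put $c=\frac{2u+1}{2(u+1)N}$, $b=\frac{u}{(u+1)N}$ and
$$(t_{4j},t_{4j+1},t_{4j+2},t_{4j+3})=\bigl(c+(u-j)b,\ c+jb,\ (u-j)b,\ (j+1)b\bigr)\,.$$
These formulas give $t_x\ge0$ for $0\le x\le M-2$, and $t_{-1}=t_{M-1}=0$. For $x\equiv0,1,2,3\pmod4$, the values of
$t_{x-1}+t_x$ in the two cases are
$$\Bigl(\frac{u+1}N,\frac1{2u},\frac uN,\frac1{2u}\Bigr)\qquad\text{and}\qquad
\Bigl(\frac1{2(u+1)},\frac{u+1}N,\frac1{2(u+1)},\frac uN\Bigr)\,,$$
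which are the values of $g$. Every pair contains exactly one odd number, so
$\sum_xt_x=\sum_{x\text{ odd}}g(x)=1$.

For $h$, first choose the parity class $r\in\{0,1\}$ with probability $N_r/(N_0+N_1)$, and list its elements as
$x_0<x_1<\cdots$. If the class has even size, choose one of the pairs $\{x_{2j},x_{2j+1}\}$ uniformly. Otherwise it
has $2u+1$ elements. In that case, for $0\le j<u$, choose $\{x_{2j},x_{2j+1}\}$ with probability
$\frac{u-j}{u(u+1)}$ and $\{x_{2j+1},x_{2j+2}\}$ with probability $\frac{j+1}{u(u+1)}$. Either way, an element $x$ of
the chosen class is covered with conditional probability $1/n_x$, as required.
\end{proof}

\begin{remark}
Propositions~\ref{prop:elem} and~\ref{prop:sqrt} show that $\beta(1,m)=m+\frac12+O(1/m)$.
\end{remark}

The true error is smaller than any power of $1/m$. To prove this we use many dilations and apply H\"older's inequality
to Fourier transforms.

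\begin{theorem}\label{th:upper}
If $q\nmid M$ and $M\ge q^{120}$, then for every $n$
$$G(n)\le\left(\frac Mq\bigl(1+M^{27}P\bigr)\right)^n\,.$$
\end{theorem}
\begin{proof}
Let $a$ and $w$ be integral, with $a$ being $k$-dissociated, and write $e(\theta)=e^{2\pi i\theta}$. Since
$M\varphi_M(\theta)=|\sum_{x\in I_m}e(x\theta)|$, Fourier inversion gives
\begin{equation}\label{eq:inversion}
|\cS(a,w)|\le M^n\int_0^1\prod_{i=1}^n\varphi_M(a_i\theta)\,d\theta\,.
\end{equation}
The function $\varphi_q^2$ is a multiple of Fej\'er's kernel. It is a trigonometric polynomial of degree $k$ with
constant term $1/q$. Consequently, for every positive integer $d$ and every $\varepsilon\ge0$,
\begin{equation}\label{eq:riesz}
\int_0^1\prod_{i=1}^n\bigl(\varepsilon+\varphi_q(da_i\theta)^2\bigr)\,d\theta=\Bigl(\varepsilon+\frac1q\Bigr)^n\,.
\end{equation}
To see this, expand the product. Its frequencies are $d\langle a,z\rangle$ with $z\in I_k^n$, and only $z=0$ gives
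frequency zero. This is the classical identity for Riesz products. The case $k=d=1$, $\varepsilon=0$ underlies
Elkies' bound for sets with distinct subset sums~\cite{Elkies}.

We will find $J$, $\varepsilon$ and positive weights $\lambda_1,\dots,\lambda_J$ of sum $1$ such that
\begin{equation}\label{eq:pointwise}
\varphi_M(\theta)\le\prod_{j=1}^J\bigl(\varepsilon+\varphi_q(q^{j-1}\theta)^2\bigr)^{\lambda_j}
\qquad\text{for all }\theta\in\R\,.
\end{equation}
Substituting this in~\eqref{eq:inversion}, and applying H\"older's inequality with exponents $1/\lambda_j$ and
then~\eqref{eq:riesz}, we obtain
\begin{equation}\label{eq:holder}
G(n)\le\left(\frac Mq(1+q\varepsilon)\right)^n\,.
\end{equation}

\emph{Choice of parameters.} Put
$$L=\log_qM\ge120\,,\qquad J=\lfloor L\rfloor-18\,,\qquad Q=q^J\le q^{-18}M\,,\qquad p_j=\varphi_M(q^{-j})\,.$$
We repeatedly use $2\|x\|\le|\sin\pi x|\le\pi\|x\|$, where $\|x\|$ is the distance from $x$ to $\Z$. Because
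$q^j\nmid M$, we have $|\sin(\pi M/q^j)|\ge\sin(\pi/q^j)$. Hence
\begin{equation}\label{eq:pj}
\frac1M\le p_j\le\frac{q^j}{2M}\qquad(j\ge1)\,.
\end{equation}
In particular $q^8p_j<q^{j-J}\le1$ for $j\le J$. Define
$$\varepsilon=\prod_{j=1}^J(q^8p_j)\,,\qquad\lambda_j=\frac{\log(q^8p_j)}{\log\varepsilon}\,.$$
The weights are positive, their sum is $1$, and $\varepsilon^{\lambda_j}=q^8p_j$. Moreover,
$$\log_q\frac1\varepsilon\ge\frac{J(J-1)}2\ge\frac{(L-20)^2}2\ge\frac{L^2}3\,,
\qquad\log_q\frac1{q^8p_j}\le L\,.$$
Therefore
\begin{equation}\label{eq:lambda}
2\lambda_j\le\frac6L<1\,,\qquad\text{and we note that}\quad M^{-6/L}=q^{-6}\,.
\end{equation}

\emph{Proof of~\eqref{eq:pointwise}.} Both sides are even and $1$-periodic, so let $0\le\theta\le1/2$. Write
$u_j=\varphi_q(q^{j-1}\theta)\in[0,1]$. Products of consecutive $u_j$ telescope, since
$\varphi_A(\theta)\varphi_B(A\theta)=\varphi_{AB}(\theta)$.

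Suppose first that $\theta\le1/(2Q)$. By~\eqref{eq:lambda}, the right side of~\eqref{eq:pointwise} is at least
$\prod_ju_j=\varphi_Q(\theta)$. It suffices to check that
$$\frac{|\sin\pi M\theta|}M\le\frac{\sin\pi Q\theta}Q\,.$$
If $M\theta\le1$, this holds because $\sin x/x$ decreases on $[0,\pi]$. If $M\theta>1$, the left side is less than
$\theta$ and the right side is at least $2\theta$.

Now suppose that $\theta>1/(2Q)$. A multiple of $1/Q$ nearest to $\theta$ is then not an integer, so
$$\theta=\frac s{q^j}+\delta\,,\qquad1\le j\le J\,,\quad q\nmid s\,,\quad|\delta|\le\frac1{2Q}\,.$$
We have $\|q^{j-1}\theta\|\ge1/q-1/(2q)=1/(2q)$, which gives $\varphi_{q^{j-1}}(\theta)\ge q^{-j}\ge1/Q$. We also have
$\|q^j\theta\|\le1/(2q^{J-j})$, which gives $\varphi_{q^{J-j}}(q^j\theta)\ge2/\pi$. Thus
$$\prod_{i\ne j}u_i=\varphi_{q^{j-1}}(\theta)\,\varphi_{q^{J-j}}(q^j\theta)\ge\frac2{\pi Q}\ge\frac1M\,.$$
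By~\eqref{eq:lambda}, the factors of~\eqref{eq:pointwise} with index different from $j$ have product at least
$q^{-6}$. It remains to show that
\begin{equation}\label{eq:last}
\varphi_M(\theta)\le q^{-6}(\varepsilon+u_j^2)^{\lambda_j}\,.
\end{equation}

If $u_j\ge M^{-2}$, the right side of~\eqref{eq:last} is at least $q^{-18}$ by~\eqref{eq:lambda}, while the left side
is at most $1/(2M\theta)\le Q/M\le q^{-18}$.

If $u_j<M^{-2}$, then $u_j\ge|\sin\pi q^j\delta|/q\ge2|\delta|$ shows that $|\delta|\le1/(2M^2)$. The function
$\varphi_M$ is the modulus of an average of exponentials $e(x\theta)$ with $|x|\le m$, so it is $\pi M$-Lipschitz.
Together with~\eqref{eq:pj}, this gives
$$\varphi_M(\theta)\le\varphi_M(s/q^j)+\frac\pi{2M}\le\varphi_M(s/q^j)+\frac\pi2p_j\,.$$
Write $\|s/q^j\|=r/q^j$, where $1\le r\le q^j/2$. The inequalities
$$\Bigl|\sin\frac{\pi Mr}{q^j}\Bigr|\le r\Bigl|\sin\frac{\pi M}{q^j}\Bigr|\,,\qquad
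\sin\frac{\pi r}{q^j}\ge\frac{2r}{q^j}\ge\frac{2r}\pi\sin\frac\pi{q^j}$$
give $\varphi_M(s/q^j)\le\frac\pi2p_j$. So
$\varphi_M(\theta)\le\pi p_j\le q^2p_j=q^{-6}\varepsilon^{\lambda_j}$. This proves~\eqref{eq:last} and
hence~\eqref{eq:pointwise}.

\emph{The size of $\varepsilon$.} The numbers $M/q^j$ for $j\ge\lfloor L\rfloor+2$ are at most $1/2,1/4,\dots$ in
turn. For these $j$, the inequality $\sin x\ge x-x^3/6$ gives $p_j\ge1-2(M/q^j)^2$. Hence
\begin{equation}\label{eq:tail}
\prod_{j\ge\lfloor L\rfloor+2}p_j\ge1-2\sum_{i\ge1}4^{-i}=\frac13\,.
\end{equation}
Each of the $19$ factors $p_j$ with $J<j\le\lfloor L\rfloor+1$ is at least $1/M$. Therefore
$$q\varepsilon=qQ^8\prod_{j=1}^Jp_j\le3qQ^8M^{19}P\le M^{27}P\,,$$
and the theorem follows from~\eqref{eq:holder}.
\end{proof}

\subsection{On the need for dilations}
A $k$-dissociated vector forces distinct solutions to be at distance at least $q$ in the maximum norm. This separation
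alone cannot improve~\eqref{eq:elem}, even when the solutions are known to form a group. Consider the subgroup of
$\Z^{n+1}$ generated by $q\Z^n\times\{0\}$ and $(-m,\dots,-m,q)$. It has no nonzero point in $I_k^{n+1}$. Yet it has
$\lceil M/q\rceil^n$ points in $I_m^{n+1}$ with last coordinate $q$.

The integer points of a hyperplane have one further property: if $z$ is integral and $dz$ is on the hyperplane, then
so is $z$. This property is what we used in~\eqref{eq:kraft} and~\eqref{eq:riesz} for $d>1$.

\subsection{Lower bounds}
We now prove the left inequality in~\eqref{eq:main}. We keep the geometric progression of
Proposition~\ref{prop:elem}, but choose the right-hand side $w$ one block of digits at a time. The joint spectral
radius method of~\cite{Protasov} describes the growth of such counts. The following direct estimate is enough here.

\begin{theorem}\label{th:lower}
Let $m>k\ge1$ and $\ell=\lceil\log_q6M\rceil$. Then
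$$\beta(k,m)\ge\frac Mq\Bigl(1+\frac P4\Bigr)^{1/\ell}\ge\frac Mq\Bigl(1+\frac P{5\ell}\Bigr)\,.$$
\end{theorem}
\begin{proof}
Let $Z_1,Z_2,\dots$ be independent and uniform on $I_m$. Put $S_t=\sum_{i=1}^tZ_iq^{i-1}$, so that $|S_t|\le mq^t$,
and put $R=q^\ell\ge6M$. We claim that for every $b\ge0$ there is an integer $w_b\in[0,R^b)$ with
\begin{equation}\label{eq:blocks}
\Pr\bigl(S_{b\ell}\equiv w_b\bmod R^b\bigr)\ge\Bigl(\frac{1+P/4}R\Bigr)^b\,.
\end{equation}
Take $w_0=0$. Given $w_b$, condition on the event in~\eqref{eq:blocks}. The carry $C=(S_{b\ell}-w_b)/R^b$ is then an
integer with $|C|\le m+1\le M$. Moreover
$$S_{(b+1)\ell}=w_b+R^b(C+S')\,,$$
where $S'$ has the law of $S_\ell$ and is independent of $C$. Let $\nu$ be the conditional law of $C+S'$ modulo $R$.
Since $|C|/R\le1/6$, the real part of $e(C/R)$ is at least $1/2$. It follows that
$$\sum_{v=0}^{R-1}\Bigl|\nu(v)-\frac1R\Bigr|\ge\Bigl|\sum_{v=0}^{R-1}\nu(v)e(v/R)\Bigr|
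=\bigl|\mathbb E\,e(C/R)\bigr|\prod_{j=1}^\ell\varphi_M(q^{-j})\ge\frac P2\,.$$
The numbers $\nu(v)-1/R$ have sum zero, so their positive parts have sum at least $P/4$. Thus
$\nu(v)\ge(1+P/4)/R$ for some $v$, and $w_{b+1}=w_b+R^bv$ completes the induction.

For $n=b\ell$, the sum $S_n$ takes at most $M$ values in each residue class modulo $q^n$. Hence~\eqref{eq:blocks}
gives $G(n)\ge M^{n-1}q^{-n}(1+P/4)^b$, which proves the first inequality. The second follows from
$\log(1+P/4)\ge P/5$, valid for $0\le P\le1$.
\end{proof}

Proposition~\ref{prop:elem} and Theorems~\ref{th:upper} and~\ref{th:lower} prove~\eqref{eq:main}. Estimating the
product $P$ makes the result explicit.

\begin{corollary}\label{cor:asym}
If $q\nmid M$ and $M\ge q^{120}$, then
\begin{equation}\label{eq:asym}
\log\frac1{\beta(k,m)-M/q}=\frac{\log^2M}{2\log q}+\sum_{1\le j\le\log_qM}\log\frac1{\|M/q^j\|}+O(\log M)\,.
\end{equation}
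The sum lies between $0$ and $\frac{\log^2M}{2\log q}+O(\log M)$. The implied constants are absolute.
\end{corollary}
\begin{proof}
By~\eqref{eq:main}, the left side is $\log(1/P)+O(\log M)$. Use $L$ and $p_j$ as in the proof of
Theorem~\ref{th:upper}. By~\eqref{eq:pj} and~\eqref{eq:tail}, the factors $p_j$ with $j>L$ have product between
$1/(3M)$ and $1$. For $j\le L$, the ratio of $p_j$ to $q^{j-L}\|M/q^j\|$ lies in $[2/\pi,\pi/2]$. Taking logarithms
and using $\sum_{j\le L}(L-j)=L^2/2+O(L)$ gives~\eqref{eq:asym}. The bounds on the sum follow from
$q^{-j}\le\|M/q^j\|\le1$.
\end{proof}

\section{Evaluation and discussion}

For $k=1$, the following table compares Proposition~\ref{prop:sqrt} with the bounds~\eqref{eq:aak}
and~\eqref{eq:elem}. The last row is rounded upwards.
\begin{center}
\smallskip
\begin{tabular}{l|ccccc}
$m$&2&3&4&5&10\\\hline
lower bound from \eqref{eq:aak}, \eqref{eq:elem}&2.538&3.5&4.5&5.5&10.5\\
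upper bound from \eqref{eq:aak}, \eqref{eq:elem}&2.723&4&5&6&11\\
Proposition~\ref{prop:sqrt}&2.646&3.606&4.583&5.568&10.536
\end{tabular}
\smallskip
\end{center}

For large $m$, the digits of $M$ affect even the leading term of~\eqref{eq:asym}. Take $k=1$. If $M=(4^t-1)/3$, then
$\|M/2^j\|\ge1/4$ throughout the sum, and
$$\beta(1,m)=m+\tfrac12+2^{-\frac12(\log_2M)^2+O(\log M)}\,.$$
If $M=2^t+1$, then $\|M/2^j\|=2^{-j}$ throughout the sum, and
$$\beta(1,m)=m+\tfrac12+2^{-(\log_2M)^2+O(\log M)}\,.$$
So both ends of the range in Corollary~\ref{cor:asym} occur.

We have not optimized the constants $27$ and $120$. Our results show that the geometric progression attains the
largest possible excess over $M/q$ up to a factor $M^{O(1)}$. They do not determine $\beta(k,m)$ exactly when
$q\nmid M$. In particular, Bohman's constant is now confined to the interval $[2.538,\sqrt7\,]$, and we do not know
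whether the powers of two are optimal for it.

\begin{thebibliography}{9}

\bibitem{AAK} R.~Ahlswede, H.~Aydinian and L.~H.~Khachatrian, \emph{On Bohman's conjecture related to a sum packing
problem of Erd\H os}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1257--1265.

\bibitem{Bohman} T.~Bohman, \emph{A sum packing problem of Erd\H os and the Conway--Guy sequence}, Proc. Amer. Math.
Soc. \textbf{124} (1996), 3627--3636.

\bibitem{Elkies} N.~D.~Elkies, \emph{An improved lower bound on the greatest element of a sum-distinct set of fixed
order}, J. Combin. Theory Ser. A \textbf{41} (1986), 89--94.

\bibitem{Protasov} V.~Yu.~Protasov, \emph{Asymptotic behaviour of the partition function}, Sb. Math. \textbf{191}
(2000), 381--414.

\bibitem{Reznick} B.~Reznick, \emph{Some binary partition functions}, in: Analytic Number Theory, Progr. Math.
\textbf{85}, Birkh\"auser, 1990, 451--477.

\bibitem{Tuza} Zs.~Tuza, \emph{Inequalities for two set systems with prescribed intersections}, Graphs Combin.
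\textbf{3} (1987), 75--80.

\end{thebibliography}

\end{document}
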